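\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Nop}{\mathrm N}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\ordo}{\mathrm o}
\newcommand{\Smax}{\Sigma_{\max}^2}
\newcommand{\rH}{\rho_{\mathbb H}}
\newcommand{\Pqc}{\mathcal P_{\mathrm{qc}}}
\newcommand{\Wh}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title[Weighted folding and maximal asymptotic variance]
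{Weighted folding, Teichm\"uller disks, and maximal asymptotic variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest mean of $|\log f'|^2$ on the circle $|z|=r$, over
all schlicht functions $f$, equals $\Smax\log\frac1{1-r^2}+\Ordo(1)$, and that
\[
1-\rH<\Smax<0.999,
\]
where $\rH$ is the hyperbolic zero-packing constant. The upper bound makes
Hedenmalm's inequality $\Smax<1$ explicit. It comes from a folding inequality
whose weight depends on the nonlinearity of the map. The lower bound shows
that the infinitesimal constant $1-\rH$ is not the optimal one. It comes from
the flat geometry of Teichm\"uller disks. We also identify $\Smax$ with the
limit of the quasiconformal variances and with the limit of $4B(t)/|t|^2$ at
the origin, where $B$ is the universal integral means spectrum. This answers
a question of Ivrii.
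\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
For $f$ in the schlicht class $\mathcal S$ on the unit disk $\D$, we take the
branch of $\log f'$ that vanishes at $0$. With $\dd s$ the normalized
arclength on the circle $\T$, put
\[
V(r):=\sup_{f\in\mathcal S}\int_\T|\log f'(r\zeta)|^2\,\dd s(\zeta),\qquad
L(r):=\log\frac1{1-r^2},\qquad
\Smax:=\limsup_{r\to1^-}\frac{V(r)}{L(r)}.
\]
Hedenmalm \cite{Hfold} recently proved that
$V(r)\le\Sigma^2_{\mathrm{fold}}L(r)+\Ordo(\sqrt{L(r)})$ for an unspecified
constant $\Sigma^2_{\mathrm{fold}}<1$. He also observed that
$\Smax\ge1-\rH$. Here $\rH$ is the hyperbolic zero-packing constant, which by
\cite{HAJM,Wennman} satisfies
\begin{equation}\label{eq:rho}
1-\rH=\sup_{\|\nu\|_{L^\infty(\D)}\le1}\ \limsup_{r\to1^-}
\frac1{L(r)}\int_\T|\mathrm P\nu(r\zeta)|^2\,\dd s(\zeta),
\end{equation}
$\mathrm P$ being the Bergman projection of $\D$. The strongest conceivable
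form of his theorem is therefore $V(r)=(1-\rH)L(r)+\Ordo(1)$. We prove the
bounded error term, disprove this value of the constant, and bound the true
constant explicitly.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:main1}
\bigl|V(r)-\Smax\,L(r)\bigr|\le C,\qquad 0<r<1.
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
1-\rH<\Smax<0.999.
\end{equation}
\end{thm}

For orientation, the numerical enclosure reported in \cite{Hfold} gives
$1-\rH>0.947686$; we shall not use it. We do not determine $\Smax$, and our
proof gives no numerical value for the gap $\Smax-(1-\rH)$.

The strict lower bound holds at every level of distortion. For $0<\kappa<1$,
let $\Sigma^2(\kappa)$ be the supremum of
\[
\limsup_{r\to1^-}\frac1{L(r)}\int_\T|\log\psi'(\zeta/r)|^2\,\dd s(\zeta)
\]
over conformal maps $\psi(z)=z+\Ordo(1)$ of $\{|z|>1\}$ that extend
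quasiconformally to $\C$ with dilatation at most $\kappa$. Ivrii
\cite[Theorem~1.4]{Iqc} showed that $\Sigma^2(\kappa)/\kappa^2$ is convex and
nondecreasing, and tends to \eqref{eq:rho} as $\kappa\to0^+$.

\begin{thm}\label{thm:kappa}
The function $\Sigma^2(\kappa)/\kappa^2$ is strictly increasing on $(0,1)$,
and it tends to $\Smax$ as $\kappa\to1^-$.
\end{thm}

The behavior at $\kappa=1$ was left open in \cite{Hfold}. For $t\in\C$, let
\[
B(t):=\sup_{f\in\mathcal S}\ \limsup_{r\to1^-}\frac1{L(r)}
\log\int_\T\bigl|\e^{t\log f'(r\zeta)}\bigr|\,\dd s(\zeta).
\]
The following consequence settles the first open problem in \cite{Iqc}.

\begin{cor}\label{cor:B}
We have
\[
\lim_{t\to0}\frac{4B(t)}{|t|^2}=\lim_{\kappa\to1^-}\Sigma^2(\kappa)=\Smax<0.999.
\]
The same is true if $B$ is defined using bounded maps only.
\end{cor}

\subsection{Background and proof strategy}
Counting maxima and saddles of a potential attached to a conformal map goes
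back to the OpenAI preprints \cite{OAI1,OAI2}. Binder, Ivrii, Prause, and
Smirnov \cite{BIPS} reduced this method to a short signed-area argument, which
bounds the spectrum of bounded maps by $t^2/4$ on $[-2,2]$. They also propose
to obtain strict inequality by perturbing the weight with a function of
$f''/f'$, and they defer the details and numerical estimates to later work.
Hedenmalm's proof of strictness keeps the weight radial and estimates height
gaps between saddles and maxima.

Our upper bound follows the suggestion of \cite{BIPS}, with a weight for which
the signed area can be computed exactly. The gain is then the variance of the
squared nonlinearity. We bound this variance from below by a sum of squares,
adapting the bootstrap method for compact hyperbolic surfaces of Kravchuk,
Maz\'a\v c, and Pal \cite{KMP} and Bonifacio \cite{Bon}. No machine
computation is involved.

For \eqref{eq:main1} we use the random snowflakes of Beliaev and Smirnov
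\cite{BS} in one direction and M\"obius invariance in the other. Fractal
approximation of this kind originates with Carleson and Jones \cite{CJ}; see
\cite{AIPP,Iqc,Imak} for the infinitesimal and quasiconformal variances.

For the lower bound, we show that equality would produce a Teichm\"uller disk
along which $f''/f'$ is linear in the parameter. A zero of the underlying
quadratic differential makes this impossible. Zeros are an obstruction also
in Markovic's work on the Carath\'eodory metric \cite{Mar}, although the
argument there is different.

\section{Random snowflakes and the sharp finite-scale estimate}

We first pass to periodic maps of the upper half-plane $\Hh$, and then prove
the two halves of \eqref{eq:main1}. Throughout, $z=x+\ii y$,
$\Nop(g)=g''/g'$, and $h_r(z)=h(rz)$. The positive constants $c$ and $C$ may
change from line to line.

\subsection{Negligible terms and periodic maps}
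Several changes of normalization alter the variance by a bounded amount.

\begin{lem}\label{lem:neg}
Let $h=\log(f/z)$ with $f\in\mathcal S$, or let $h=\log\phi$ with $\phi$
univalent and zero-free in $\D$ and $\phi(0)=1$. Then $(1-|z|^2)|h'|\le C$.
If $b$ is holomorphic, $b(0)=0$, and $(1-|z|^2)|b'|\le M$, then
\[
\bigl|\|(b\pm h)_r\|_{H^2}^2-\|b_r\|_{H^2}^2\bigr|\le C(M+1),\qquad0<r<1.
\]
\end{lem}

\begin{proof}
The bound for $h'$ follows from Koebe's theorems. They also show that $f$, or
$\phi$, maps $\{\frac12<|z|<1-2^{-j}\}$ injectively into an annulus
$\{\e^{-Cj}<|w|<\e^{Cj}\}$. The integral of $|h'|^2$ over $|z|<1-2^{-j}$ is
therefore $\Ordo(j)$. Cauchy--Schwarz on dyadic annuli gives
$\int_\D|h'|\,\dd x\dd y\le C$. By the Littlewood--Paley identity, the
difference to be estimated equals
\[
\frac1\pi\re\int_{|z|<r}(h'\pm2b')\,\overline{h'}\,\log\frac{r^2}{|z|^2}\,\dd x\dd y,
\]
and the claim follows.
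\end{proof}

For a $2\pi$-periodic function $b$ on $\Hh$, write
$\|b\|_y^2:=\frac1{2\pi}\int_0^{2\pi}|b(x+\ii y)|^2\dd x$. Suppose that $b$ is
holomorphic and tends to $0$ as $y\to\infty$. Then $\|b\|_y$ decreases in $y$,
and Fourier expansion gives
\begin{equation}\label{eq:LP}
\|b\|_\eps^2=\int_\eps^\infty(y-\eps)\|2b'\|_y^2\,\dd y
=\int_0^1\|2yb'\|_y^2\,\frac{\dd y}{y+\eps}+\Ordo\Bigl(\sup_\Hh y^2|b'|^2\Bigr),
\qquad0<\eps<\tfrac12.
\end{equation}

Let $\mathcal P$ be the class of maps $g(z)=-\ii\log f(\e^{\ii z})$ with
$f\in\mathcal S$, the branch being such that $g(z)-z\to0$ as $y\to\infty$.
These maps are univalent in $\Hh$ and commute with $z\mapsto z+2\pi$. Let
$\Pqc$ consist of those that have a quasiconformal extension to $\C$ with the
same periodicity. Put
\[
\sigma^2(g):=\limsup_{\eps\to0^+}\frac{\|\log g'\|_\eps^2}{\log(1/\eps)}.
\]
With $\zeta=\e^{\ii z}$ and $\psi(w)=1/f(1/w)$, we have $g'(z)=\zeta f'/f$ and
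$\psi'(1/\zeta)=\zeta^2f'/f^2$. By Lemma~\ref{lem:neg}, the corresponding
circle means for $f$, $g$, and $\psi$ differ by $\Ordo(1)$. Hence
\begin{equation}\label{eq:chain}
\sup_{g\in\Pqc}\sigma^2(g)\le\lim_{\kappa\to1^-}\Sigma^2(\kappa)\le\Smax.
\end{equation}

\subsection{Means over hyperbolic circles}
Any single radius controls the asymptotic quantities.

\begin{lem}\label{lem:circle}
For $0<r<1$ and $|t|\le1$,
\[
\Smax\,L(r)\le V(r)+C,\qquad
B(t)L(r)\le\tfrac14|t|^2(V(r)+C)+C_r|t|^3.
\]
\end{lem}

\begin{proof}
Put $\gamma_a(z)=(z+a)/(1+\bar az)$ and
$M_rh(a)=\int_\T h(\gamma_a(r\zeta))\,\dd s(\zeta)$. Regarding $L$ as a radial
function on $\D$, we have $M_rL=L+L(r)$.

Suppose that $h$ is continuous, radial, and nondecreasing, with $h(0)=0$ and
$M_rh\le h+\alpha$. Let $\theta>\alpha/L(r)$, let $0<R<1$, and put
$R'=(R+r)/(1+Rr)$. Since $M_r(h-\theta L)<h-\theta L$, the minimum of
$h-\theta L$ on $\{|a|\le R'\}$ is not attained in $\{|a|\le R\}$. This
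minimum is at most $0$, and so
\begin{equation}\label{eq:minprinc}
h(R)\le\theta L(R')\le\theta(L(R)+C_r).
\end{equation}

Now let $f\in\mathcal S$, $b=\log f'$, and $X=b\circ\gamma_a-b(a)$. The
logarithm of the derivative of the Koebe transform of $f$ at $a$ is
$X-2\log(1+\bar az)$. Thus $\|X_r\|_{H^2}^2\le V(r)+C$ by Lemma~\ref{lem:neg}.
On $|z|=r$ we have $|X|\le C_r$, and $X$ and $X^2$ have mean zero. It follows
that
\[
M_r|b|^2\le|b|^2+V(r)+C,\qquad
M_r|\e^{tb}|\le\bigl(1+\tfrac14|t|^2(V(r)+C)+C_r|t|^3\bigr)|\e^{tb}|.
\]
The operator $M_r$ commutes with rotations. We may therefore apply
\eqref{eq:minprinc} to the circle mean of $|b|^2$ and, by Jensen's inequality,
to the logarithm of the circle mean of $|\e^{tb}|$. The resulting bounds are
uniform in $f$, and we let $R\to1^-$.
\end{proof}

\subsection{The snowflake construction}
Conversely, a map that is good at one radius can be iterated at bounded cost.

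\begin{lem}\label{lem:snow}
For each $r\in(\e^{-2},1)$ there is $G\in\Pqc$ with
$V(r)\le\sigma^2(G)L(r)+C$, where $C$ is absolute.
\end{lem}

\begin{proof}
Write $r=\e^{-2\eta}$, and take $f\in\mathcal S$ within $1$ of the supremum
$V(r)$. It omits some $\xi$ with $|\xi|\le1$. The function
$\chi=\sqrt{1-f/\xi}$, $\chi(0)=1$, is univalent, never takes two opposite
values, and has $|\chi'(0)|\ge\frac12$. By the one-quarter theorem,
$|\chi+1|\ge\frac18$. Hence
\[
\tilde f:=\frac2{\chi'(0)}\,\frac{\chi-1}{\chi+1}\in\mathcal S,\qquad
|\tilde f|<\e^5,\qquad
\log\tilde f'=\log f'-\log\chi-2\log\frac{1+\chi}2.
\]
The corresponding $g\in\mathcal P$ satisfies $|\im g(z)-y|\le5$, and
$\|\log g'\|_{2\eta}^2\ge V(r)-C$ by Lemma~\ref{lem:neg}.

Put $\phi(z)=g(z+\ii\eta)+6\ii$ for $y\ge0$, so that $1\le\im\phi(z)-y\le12$.
The curve $\phi(\R)$ is analytic. We can thus extend $\phi$ to a
quasiconformal map of $\C$ that commutes with $z\mapsto z+2\pi$ and equals
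$z+\ii$ for $y\le-1$. It maps the strip $\{-1<y<0\}$ into $\Hh$. Let
$n=\lceil25/\eta\rceil$, let $\theta_0,\theta_1,\dots$ be independent and
uniform in $[0,2\pi]$, and set
\[
\phi_j(z)=n^{-j}\bigl(\phi(n^jz+\theta_j)-\theta_j\bigr),\qquad
G_k=\phi_0\circ\dots\circ\phi_k.
\]
Each $\phi_j$ maps $\Hh$ into itself and is conformal outside a strip, which
it also maps into $\Hh$. An orbit therefore meets at most one of these strips,
and the dilatation of $G_k$ is bounded by that of $\phi$. We also have
$|\phi_j(z)-z|\le C_\phi n^{-j}$. The $G_k$ are consequently equicontinuous
and converge to a map $G$, which lies in $\Pqc$ after subtraction of a
constant.

Let $z=x+\ii n^{-J}$ and $k\ge J$. Put $z_k=z$ and
$z_j=\phi_{j+1}\circ\dots\circ\phi_k(z)$ for $j<k$. Then
\[
\log G_k'(z)=\sum_{j=0}^k\log\phi'(n^jz_j+\theta_j).
\]
The $j$-th term depends only on $\theta_j,\dots,\theta_k$ and has mean zero in
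$\theta_j$, so the terms are orthogonal. For $j<J$ we have
$0<n^j\im z_j\le25/n\le\eta$, and the second moment of the $j$-th term is at
least $\|\log\phi'\|_\eta^2=\|\log g'\|_{2\eta}^2$. Letting $k\to\infty$, we
obtain
\[
\mathbb E\,\|\log G'\|_{n^{-J}}^2\ge J\,(V(r)-C).
\]
By \eqref{eq:LP} and Koebe distortion, $\|\log G'\|_{n^{-J}}^2\le CJ\log n$
for every realization. The reverse Fatou lemma gives a realization with
$\sigma^2(G)\log n\ge V(r)-C$. Since $\log n=L(r)+\Ordo(1)$ and
$\sigma^2(G)\le C$, the lemma follows.
\end{proof}

For $r\le\e^{-2}$ both $V$ and $L$ are bounded. Lemmas~\ref{lem:circle} and
\ref{lem:snow}, together with \eqref{eq:chain}, now prove \eqref{eq:main1} and
\begin{equation}\label{eq:equal}
\sup_{g\in\Pqc}\sigma^2(g)=\lim_{\kappa\to1^-}\Sigma^2(\kappa)=\Smax.
\end{equation}

\section{Weighted folding and the explicit upper bound}

In view of \eqref{eq:equal}, it suffices to estimate $\sigma^2:=\sigma^2(g)$
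for a single map $g\in\Pqc$, which we fix for this section. We show that the
hyperbolic size of its nonlinearity must fluctuate, and we then insert this
fluctuation into the folding weight.

\subsection{Averages of the nonlinearity}
We use the operators $D=2\ii y\,\partial_z$ and
$\bar D=-2\ii y\,\partial_{\bar z}$. They satisfy
\begin{equation}\label{eq:comm}
y^2\Delta=\bar DD-D=D\bar D-\bar D.
\end{equation}
The functions $e_j=(2\ii y)^{j+1}\Nop(g)^{(j)}$ are bounded, tend to $0$ as
$y\to\infty$, and obey $De_j=(j+1)e_j+e_{j+1}$ and $\bar De_j=(j+1)e_j$. Put
\[
u=e_0,\qquad v=2e_0+e_1,\qquad w=6e_0+6e_1+e_2.
\]
Then
\begin{equation}\label{eq:rules}
Du=v-u,\quad Dv=w-2v,\quad D\bar u=\bar u,\quad
D\bar v=2\bar v-2\bar u,\quad D\bar w=3\bar w-6\bar v.
\end{equation}
In particular,
\begin{equation}\label{eq:lap}
D|u|^2=\bar uv,\qquad y^2\Delta|u|^2=|v|^2-2|u|^2.
\end{equation}

The function $\zeta\mapsto g(z+2\ii y\zeta/(1-\zeta))$, normalized to lie in
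$\mathcal S$, has coefficients $a_2=1+u/2$ and $a_3=1+u+(e_1+u^2)/6$. Thus
$v+2=6(a_3-\frac23a_2^2)$. Bieberbach's inequality $|a_2|\le2$ and the
Fekete--Szeg\H o inequality $|a_3-\frac23a_2^2|\le1+2\e^{-4}$
\cite[Theorem~3.8]{Duren} give
\begin{equation}\label{eq:bounds}
|u|\le6,\qquad|v|^2\le(8+12\e^{-4})^2<68.
\end{equation}

Choose a sequence $\eps\to0$ that realizes the upper limit defining
$\sigma^2$. For bounded periodic $X$, let
\[
\av X:=\lim\frac1{2\pi\log(1/\eps)}\int_0^1\!\!\int_0^{2\pi}X\,\frac{\dd x\dd y}{y+\eps}.
\]
Only finitely many $X$ occur below, so we may assume that these limits exist.
We have $\av1=1$, and $\av{|u|^2}=\sigma^2$ by \eqref{eq:LP}. Since
$D=\ii y\partial_x+y\partial_y$, integration by parts gives
\begin{equation}\label{eq:ibp}
\av{DX}=\av{\bar DX}=0
\end{equation}
whenever $X$, $DX$, and $\bar DX$ are bounded. For $k=0,2,3$, the rules
\eqref{eq:rules} give
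\[
D|u|^{k+2}=\tfrac{k+2}2|u|^k\bar uv,\qquad
D(|u|^ku\bar v)=\tfrac{k+2}2|u|^k|v|^2+|u|^ku\bar v-2|u|^{k+2}.
\]
Therefore
\begin{equation}\label{eq:mom}
\av{|u|^k\bar uv}=0,\qquad\av{|u|^k|v|^2}=\frac4{k+2}\av{|u|^{k+2}}.
\end{equation}

\subsection{A fourth moment inequality}
The next lemma takes the place of the zero-packing input in \cite{Hfold}.

\begin{lem}\label{lem:four}
We have $\av{|u|^4}\ge\frac98\sigma^4$.
\end{lem}

\begin{proof}
Write $(X,Y)=\re\av{X\bar Y}$, and put $a=(u^2,u^2)$, $c=(u^2,v^2)$, and
$d=(v^2,v^2)$. By \eqref{eq:mom}, $(uv,u^2)=0$ and $(uv,uv)=a$. In particular,
$c\le a$. Each derivative below is computed from \eqref{eq:rules}, and
\eqref{eq:ibp} yields the identity to its right:
\begin{align*}
D(u^2\bar v^2)&=2uv\bar v^2+2u^2\bar v^2-4u^2\bar u\bar v,&(uv,v^2)&=-c,\\
D(uv\bar v^2)&=|v|^4+uw\bar v^2+uv\bar v^2-4|uv|^2,&(uw,v^2)&=4a+c-d,\\
D(v^2\bar u\bar v)&=2vw\bar u\bar v-v^2\bar u\bar v-2v^2\bar u^2,&(vw,uv)&=c/2,\\
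D(v^2\bar v^2)&=2vw\bar v^2-4v^2\bar u\bar v,&(vw,v^2)&=-2c,\\
D(v^2\bar v\bar w)&=2|vw|^2+v^2\bar v\bar w-2v^2\bar u\bar w-6|v|^4,&(vw,vw)&=4a+2c+2d.
\end{align*}
Consequently,
\begin{align*}
0\le\av{|w\bar v+5v\bar u-u\bar v|^2}
&=(vw,vw)+26a+10(uw,v^2)-2(vw,uv)-10c\\
&=70a+c-8d,
\end{align*}
and hence $d\le9a$. Since $\av{|v|^2}=2\sigma^2$ by \eqref{eq:mom},
Cauchy--Schwarz gives
\[
81\sigma^4=\av{|v|^2+7|u|^2}^2\le d+14a+49a\le72a.\qedhere
\]
\end{proof}

\subsection{The weighted folding inequality}
Set
\[
\omega=68+|u|^2,\qquad p=\frac{D\omega}\omega=\frac{\bar uv}\omega,\qquad
m=1+p,\qquad\ell=\log m.
\]
By \eqref{eq:lap}, \eqref{eq:bounds}, and $\omega\ge2\sqrt{68}\,|u|$, we have
\begin{equation}\label{eq:pb}
|p|\le\tfrac12,\qquad|p|\le\tfrac18|u|,\qquad|u|\le\tfrac1{16}\omega,\qquad
y^2\Delta\log\omega\le|v|^2/\omega<1.
\end{equation}
The last inequality allows us to run the critical-point count of \cite{BIPS}
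with the extra factor $\omega$.

\begin{lem}\label{lem:fold}
We have $\av{\omega|p-u+D\ell|^2}\le\av{\omega|1-\bar D\ell|^2}$.
\end{lem}

\begin{proof}
For $0<\eps<\frac12$ and $\xi\in\C$, put
\[
W=\frac{y^2\omega}{y+\eps},\qquad U_\xi=\log W-\log|g-\xi|^2,\qquad
m_\eps=D\log W=m+\frac\eps{y+\eps},\qquad G=g-\frac{2\ii yg'}{m_\eps}.
\]
Since $y^2\Delta\log(y^2/(y+\eps))\le-1$, the function $U_\xi$ is strictly
superharmonic by \eqref{eq:pb}. It has at most one pole. If $\xi$ is not in
the null set $g(\R)$, then $U_\xi$ tends to $-\infty$ on $\R$ and at infinity.
The identity
\[
DU_\xi=m_\eps\,\frac{G-\xi}{g-\xi}
\]
shows that the critical points of $U_\xi$ are the solutions of $G(z)=\xi$. It
also shows that the Hessian determinant there is a negative multiple of the
Jacobian $J_G$. Thus $J_G<0$ at nondegenerate maxima and $J_G>0$ at saddles.

We have $G-g\to0$ as $y\to0$, and $G=\bar z+\ordo(y)$ as $y\to\infty$,
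uniformly in $x$ and $\eps$. By Sard's theorem, for almost every $\xi$ the
critical points are nondegenerate and finite in number. At a regular level
$t$, the minimum principle shows that each component of $\{U_\xi>t\}$ is a
disk. By the index theorem, the number of maxima in such a component, minus
the number of saddles, plus the number of poles, equals $1$. So the maxima
above $t$ are at least as many as the saddles. Integration against
$\e^t\dd t$ gives
\begin{equation}\label{eq:fiber}
\sum_{G(z)=\xi}\e^{U_\xi(z)}\operatorname{sgn}J_G(z)\le0.
\end{equation}

Differentiating $G$, we find
\[
\partial_zG=\frac{g'}{m_\eps}\Bigl(m_\eps-1-u+\frac{Dm_\eps}{m_\eps}\Bigr),\qquad
\partial_{\bar z}G=\frac{g'}{m_\eps}\Bigl(1-\frac{\bar Dm_\eps}{m_\eps}\Bigr).
\]
At a critical point, $\e^{U_\xi}=W|m_\eps|^2/(4y^2|g'|^2)$. Therefore
\begin{equation}\label{eq:density}
\e^{U_{G(z)}(z)}J_G(z)=\frac\omega{4(y+\eps)}
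\Bigl\{|p-u+D\ell|^2-|1-\bar D\ell|^2+\Ordo\Bigl(\frac\eps{y+\eps}\Bigr)\Bigr\},
\end{equation}
and the expression in braces is bounded.

Choose $A$ and $A'$, independent of $\eps$, so that $\im G>-A$ for $y\le1$ and
$\im G<-A$ for $y\ge A'$. Integrate \eqref{eq:fiber} over
$0\le\re\xi<2\pi$, $\im\xi>-A$. By periodicity and the area formula, the
integral of \eqref{eq:density} over $\{0\le x<2\pi,\ \im G>-A\}$ is
nonpositive. The region $y>1$ and the error term contribute $\Ordo(1)$. It
remains to divide by $\log(1/\eps)$ and let $\eps\to0$.
\end{proof}

We now integrate by parts to remove the derivatives of $\ell$.

\begin{lem}\label{lem:parts}
Put $E=m\ell-p$ and $\Lambda=|u+v|^2-3|u|^2$. Then
\[
\av{\omega(|u|^2-1)}\le
\av{\omega|p|^2}-2\re\av{\omega(\bar u-\bar p)E}-\av{|\ell|^2\Lambda}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:lap},
$\bar D(\omega m)=\bar D\omega+D\omega+y^2\Delta\omega=\Lambda$, which is
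real. Hence
\[
\omega m\bar D\ell=\Lambda-\omega\bar pm,\qquad
D(\omega\bar p)=\Lambda-\omega p,\qquad D(\omega\bar u)=\omega m\bar u.
\]
Expanding the squares in Lemma~\ref{lem:fold} gives $I_1+I_2+I_3+I_4\le0$,
where, by \eqref{eq:ibp} and \eqref{eq:comm},
\begin{align*}
I_1&:=\av{\omega|p-u|^2-\omega}
=\av{\omega(|u|^2-1+|p|^2)}-2\re\av{\omega\bar up},\\
I_2&:=-2\re\av{\omega\bar uD\ell}=2\re\av{\omega\bar um\ell},\\
I_3&:=2\re\av{\omega\bar pD\ell+\omega\bar D\ell}
=-2\re\av{\ell(\Lambda-\omega p+\omega\bar p)},\\
I_4&:=\av{\omega(|D\ell|^2-|\bar D\ell|^2)}
=\av{\ell\,\omega\bar mD\bar\ell}-\av{\ell\,\omega m\bar D\bar\ell}\\
&\phantom{:}=\av{\ell(\Lambda-\omega p\bar m)}
+\av{\bar\ell(\ell\Lambda+\Lambda-\omega\bar pm)}.
\end{align*}
As $p\bar m-p+\bar p=\bar pm$, we get
$I_3+I_4=\av{|\ell|^2\Lambda}-2\re\av{\omega\bar pm\ell}$. Substituting
$m\ell=p+E$ completes the proof.
\end{proof}

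\subsection{The numerical deduction}

\begin{prop}\label{prop:upper}
Every $g\in\Pqc$ satisfies $\sigma^2(g)<0.99899$.
\end{prop}

\begin{proof}
Since $|p|\le\frac12$, the power series of $E$ and $\ell$ give
\[
2|E|\le4(1-\log2)|p|^2\le\tfrac54|p|^2,\qquad
|\ell|^2\le(2\log2)^2|p|^2\le2|p|^2.
\]
By \eqref{eq:pb} we also have $|u-p|\le\frac98|u|$ and
$-\Lambda\le3|u|^2\le\frac3{16}|u|\omega$. Note that
$\frac54\cdot\frac98+2\cdot\frac3{16}=\frac{57}{32}<\frac95$ and
$\omega|p|^2\le|uv|^2/68$. Lemma~\ref{lem:parts} and \eqref{eq:mom} therefore
give
\begin{equation}\label{eq:key}
68\av{\omega(|u|^2-1)}\le\av{|uv|^2(1+\tfrac95|u|)}
=\av{|u|^4}+1.44\av{|u|^5}.
\end{equation}
Put $\delta=1-\sigma^2$ and $T=\av{(|u|^2-1)^2}$. Then
\[
\av{\omega(|u|^2-1)}=T-69\delta,\qquad\av{|u|^4}=1+T-2\delta.
\]
For $0\le t\le6$,
\[
t^5-1-\tfrac52(t^2-1)=(t^2-1)^2\Bigl(t+\frac{2t+3/2}{(t+1)^2}\Bigr)\le6.3\,(t^2-1)^2,
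\]
because the last factor is increasing. Thus
$\av{|u|^5}\le1-2.5\delta+6.3T$, and \eqref{eq:key} yields
\[
4686.4\,\delta\ge57.928\,T-2.44.
\]
By Lemma~\ref{lem:four}, $T\ge\av{|u|^4}-\sigma^4\ge\sigma^4/8$. If
$\delta\le0.00101$, then $T>0.1247$. The right side then exceeds $4.78$, while
the left side is below $4.74$. This contradiction proves the proposition.
\end{proof}

\section{Teichm\"uller disks and the strict lower bound}

Let $\Hh_-$ be the lower half-plane. For $z_0=x_0+\ii y_0\notin\R$, let
$\Wh(z_0)$ be the closed disk with center $z_0$ and radius $|y_0|/2$. We call a
holomorphic function $Q$ on $\Hh_-$ \emph{balanced} if there are constants
$c,C>0$ with
\begin{equation}\label{eq:bal}
c\le|y_0|\max_{\Wh(z_0)}|Q|\le C,\qquad z_0\in\Hh_-.
\end{equation}
The \emph{Teichm\"uller disk} of $Q$ is the family of quasiconformal maps
$g_\lambda$ of $\C$, $\lambda\in\D$, that are conformal in $\Hh$ and have
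dilatation $\lambda\bar Q/|Q|$ in $\Hh_-$. Their normalization does not affect
$\Nop(g_\lambda)$. We use freely that normalized solutions of the Beltrami
equation depend holomorphically on parameters, and that they converge when the
dilatations converge almost everywhere with a common bound below $1$; see
\cite{AIM}.

\subsection{Blow-up of infinitesimal extremals}
We need Ivrii's box lemma \cite[Lemma~5.1]{Imak}. It states that, given
$0<\kappa<1$ and $\delta>0$, there is an integer $n$ with the following
property. If $g$ is conformal in $\Hh$ and extends to $\C$ with dilatation at
most $\kappa$, then the average of $|2y\Nop(g)|^2$ with respect to
$\dd x\dd y/y$ over any dyadic box $I\times[2^{-n}|I|,|I|]$ is less than
$\Sigma^2(\kappa)+\delta$. Tiling by such boxes and using \eqref{eq:LP}, we get
\begin{equation}\label{eq:box}
\|\log g'\|_\eps^2\le(\Sigma^2(\kappa)+\ordo(1))\log(1/\eps),\qquad\eps\to0^+,
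\end{equation}
uniformly over $g\in\Pqc$ with dilatation at most $\kappa$.

\begin{prop}\label{prop:blow}
Suppose that $\Sigma^2(\kappa)\le\kappa^2(1-\rH)$ for some $\kappa\in(0,1)$.
Then there is a balanced $Q$ whose Teichm\"uller disk satisfies
\[
\Nop(g_\lambda)(z)=\tfrac\ii2\lambda\,\overline{Q(\bar z)},\qquad z\in\Hh,\ \lambda\in\D.
\]
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of $2\pi$-periodic $\mu\in L^\infty(\Hh)$ with
$\|\mu\|_\infty\le1$. For $\mu\in\mathcal M$, let $g^\mu_\lambda\in\Pqc$ have
dilatation $\lambda\mu(\bar z)$ in $\Hh_-$, and expand
$\log(g_\lambda^\mu)'=\sum_{j\ge1}\lambda^jb_j^\mu$. Write $\Pi\mu=b_1^\mu$
and $[\mu,h]=\frac1{2\pi}\int_0^\infty\int_0^{2\pi}\mu\bar h\,\dd x\dd y$. The
first variation formula for the Beltrami equation reads
\[
(\Pi\mu)'(z)=\frac2\pi\int_\Hh\frac{\mu(\zeta)}{(z-\bar\zeta)^3}\,|\dd\zeta|^2,
\qquad\text{or}\qquad
\Pi\mu=\sum_{k\ge1}2k\,[\mu,\e^{\ii kz}]\,\e^{\ii kz},
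\]
where $|\dd\zeta|^2$ is Lebesgue measure. In particular, $y|(\Pi\mu)'|\le C$.
If $\mu(z)=\e^{\ii z}\nu(\e^{\ii z})$, then
$\Pi\mu(z)=\e^{\ii z}\,\mathrm P\nu(\e^{\ii z})$.

By weak-$*$ compactness, some $\mu_\eps$ maximizes $\|\Pi\mu\|_\eps$ over
$\mathcal M$. By \eqref{eq:rho},
$\|\Pi\mu_\eps\|_\eps^2\ge(1-\rH-\ordo(1))\log(1/\eps)$ along a sequence
$\eps\to0$. Average \eqref{eq:box} over $|\lambda|=\kappa$. Parseval's identity
and the hypothesis then give, along this sequence,
\[
\sum_{j\ge2}\kappa^{2j}\|b_j^{\mu_\eps}\|_\eps^2=\ordo(\log(1/\eps)).
\]
Use the first equality in \eqref{eq:LP}, and average over centers with respect
to $\dd x\dd y/y$. This yields points $z_\eps=x_\eps+\ii y_\eps$ with
$\eps^{2/3}\le y_\eps\le\eps^{1/3}$ and
\begin{equation}\label{eq:small}
\sum_{j\ge2}\kappa^{2j}\int_{\Wh(z_\eps)}|(b_j^{\mu_\eps})'|^2\,\dd x\dd y\longrightarrow0.
\end{equation}

Next we use maximality. Put $F_\eps(z)=-2\ii(\Pi\mu_\eps)'(z+2\ii\eps)$. By the
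Fourier expansion, the inner product of $\Pi\nu$ and $\Pi\mu_\eps$ at height
$\eps$ is $[\nu,F_\eps]$. Hence
\begin{equation}\label{eq:EL}
\|\Pi\nu\|_\eps^2\le-2\re[\nu,F_\eps]\qquad\text{whenever }\mu_\eps+\nu\in\mathcal M.
\end{equation}
Taking $\nu=F_\eps/|F_\eps|-\mu_\eps$ shows that $\mu_\eps=F_\eps/|F_\eps|$
almost everywhere; compare the Euler--Lagrange equation in \cite{HAJM}. Now let
$\eps\le y_0\le1$, and let $\chi$ be the indicator of
$\Wh(z_0)+2\pi\mathbb Z$. Apply \eqref{eq:EL} to $\nu=(\pm1-\mu_\eps)\chi$. The
two choices differ by $2\chi$, so
$\|\Pi\chi\|_\eps^2\le4[\chi,|F_\eps|]\le\frac12y_0^2\max_{\Wh(z_0)}|F_\eps|$.
On the other hand, the mean value property gives
\[
\|\Pi\chi\|_\eps^2=\frac{y_0^4}{16}\sum_{k\ge1}k^2\e^{-2k(y_0+\eps)}\ge cy_0.
\]
Thus $c\le y_0\max_{\Wh(z_0)}|F_\eps|\le C$.

Along a subsequence, $y_\eps F_\eps(x_\eps+y_\eps z)$ converges locally
uniformly in $\Hh$ to a function $F$, and $Q(z)=\overline{F(\bar z)}$ is
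balanced. The coefficients $\mu_\eps(x_\eps+y_\eps z)$ converge almost
everywhere to $F/|F|$. Hence the nonlinearities of
$g^{\mu_\eps}_\lambda(x_\eps+y_\eps z)$ converge to those of the Teichm\"uller
disk of $Q$. By Koebe distortion the convergence is bounded in $\lambda$, so
the Taylor coefficients in $\lambda$ converge too. The first coefficient tends
to $\frac\ii2F$, because $\eps/y_\eps\to0$. By \eqref{eq:small}, the limits of
the others vanish on $\Wh(\ii)$, and hence on $\Hh$.
\end{proof}

\subsection{Flat rays from a zero}
Fix a balanced $Q$. We first note that it has a zero. Otherwise, Harnack's
inequality and \eqref{eq:bal} would give $\log|Q|=-\log|y|+\Ordo(1)$. This is
impossible for a harmonic function, since the mean of $\log|y|$ over a large
hyperbolic circle about $-\ii$ tends to $-\infty$.

Let $d$ be the distance in the flat metric $|Q|^{1/2}|\dd z|$. The upper bound
in \eqref{eq:bal} gives
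\begin{equation}\label{eq:dist}
d(z,z')\le C|z-z'|^{1/2}.
\end{equation}
By \eqref{eq:bal} and a normal families argument, a curve from $z_0$ to
$\partial\Wh(z_0)$ has flat length at least $c|y_0|^{1/2}$. Cutting a curve at
its successive exits from such disks, we see that every curve of finite flat
length converges to a point of $\Hh_-\cup\R$.

Let $a$ be a zero of $Q$ of order $n$. For some $r_0>0$, the flat
$r_0$-neighborhood of $a$ is a relatively compact Euclidean cone of angle
$(n+2)\pi$. For $\theta\in\R/(n+2)\pi\mathbb Z$, let $\gamma_\theta(t)$,
$0<t<r(\theta)$, be the maximal straight ray from $a$ that avoids the zeros,
with unit speed. We normalize $\theta$ so that $\varpi=t\e^{\ii\theta}$
satisfies $\dd\varpi^2=Q\,\dd z^2$. The function $r$ is lower semicontinuous.

In a simply connected domain, a geodesic arc of a holomorphic quadratic
differential is the unique geodesic between its endpoints, and it minimizes
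length \cite[\S\S14, 16]{Strebel}. So the rays are pairwise disjoint,
$d(a,\gamma_\theta(t))=t$, and only countably many rays end at zeros. Every
other ray of finite length lands at a point $x(\theta)\in\R$.

The next lemma selects thin sectors whose landing points are well spread.

\begin{lem}\label{lem:sector}
There are a number $r_*\in(0,\infty)$, intervals
$J_k=(\theta_k-\delta_k,\theta_k+\delta_k)$ with $\delta_k\to0$, and numbers
$x_k\in\R$ and $h_k>0$ with the following properties. First,
$\sup_{J_k}|r-r_*|\to0$. Second, the functions
\[
X_k(s):=\frac{x(\theta_k+s\delta_k)-x_k}{h_k},\qquad-1<s<1,
\]
are defined off a countable set, are monotone with values in $[0,1]$, and
satisfy
\begin{equation}\label{eq:spread}
|X_k(s)-X_k(s')|\ge c|s-s'|^3.
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta=\{\theta:r(\theta)=\infty\}$. The family of arcs
$\gamma_\theta([r_0/2,R])$, $\theta\in\Theta$, has conformal modulus
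$|\Theta|/\log(2R/r_0)$. By \eqref{eq:dist}, for large $R$ these arcs join a
fixed bounded set to $\{|z|\ge cR^2\}$ within a half-plane. So the modulus is
at most $\pi/(2\log R-C)$, and $|\Theta|\le\pi/2$.

It follows that at least two rays land on $\R$. Together with the possibly
degenerate segment between their landing points, they enclose a bounded Jordan
domain. This domain contains all rays from an open interval $I$ of directions.
On $I$, the function $r$ is bounded by \eqref{eq:dist}, and $x(\theta)$ is
monotone because the rays are disjoint.

For an interval $J\subset I$, let $h(J)$ be the diameter of $x(J)$. We claim
that
\begin{equation}\label{eq:hJ}
h(J)\ge c|J|^2.
\end{equation}
We may assume that $h(J)$ is small. Take a semicircle in $\Hh_-$ of small
radius $\varrho>h(J)$, centered at a point of $x(J)$. All but countably many
rays from $J$ cross it, and they do so at flat distance at least $r_0$ from
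$a$. There we have $|\dd\theta|\le|\dd\varpi|/r_0$. The semicircle has flat
length at most $C\varrho^{1/2}$, so $r_0|J|\le C\varrho^{1/2}$. This proves
\eqref{eq:hJ}.

By Baire's theorem, the semicontinuous function $r$ has a point of continuity
$\theta_*\in I$. Put $r_*=r(\theta_*)$, and take intervals $I_k\subset I$
shrinking to $\theta_*$. By \eqref{eq:hJ}, the ratio $h(J)/|J|^3$ attains a
minimum among the dyadic subintervals of $I_k$. Let $J_k$ be a minimizer, and
put $h_k=h(J_k)$ and $x_k=\inf x(J_k)$. Then $h(J)/h_k\ge(|J|/|J_k|)^3$ for
every dyadic $J\subset J_k$. Any subinterval of $J_k$ contains a dyadic
interval of at least a quarter of its length, and \eqref{eq:spread} follows.
\end{proof}

\subsection{Failure of uniform continuity}
We compare two points of the Teichm\"uller disk that stretch the same thin
sector into triangles with equal bases and different heights.

\begin{prop}\label{prop:notuc}
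For a balanced $Q$, the map $\lambda\mapsto\Nop(g_\lambda)$ is not uniformly
continuous on $\D$ with respect to the norm $\|F\|=\sup_\Hh y|F|$.
\end{prop}

\begin{proof}
Suppose that it is. We use the data of Lemma~\ref{lem:sector} and pass to
subsequences without comment. Write $\e^{-\ii\theta_k}\varpi=\alpha+\ii\beta$,
and for $q=1,2$ put
\[
Z_{q,k}=\frac{q\alpha+\ii\beta/\delta_k}{r_*},\qquad
\lambda_{q,k}=\e^{2\ii\theta_k}\,\frac{q\delta_k-1}{q\delta_k+1}.
\]
As a function of $z$, the coordinate $Z_{q,k}$ has dilatation
$\lambda_{q,k}\bar Q/|Q|$. So $g_{\lambda_{q,k}}$ is a holomorphic function of
$Z_{q,k}$.

Normalize $g_{\lambda_{q,k}}$ by an affine map so that
$f_{q,k}(z):=g_{\lambda_{q,k}}(x_k+h_kz)$ has value $0$ and derivative $1$ at
$\ii$. Since $\lambda_{1,k}-\lambda_{2,k}\to0$, our assumption implies that
$f_{1,k}$ and $f_{2,k}$ converge in $\Hh$ to the \emph{same} univalent function
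$f$. By the one-quarter theorem, the injective function $H_{q,k}=1/f_{q,k}$
satisfies $|H_{q,k}|\le8$ on $\C\setminus\Wh(\ii)$. The image of that set thus
has area at most $64\pi$.

\smallskip
\emph{Step 1: the limit of the values at the landing points.}
By Helly's theorem, $X_k\to X$ almost everywhere, and $X$ also satisfies
\eqref{eq:spread}. The image $\nu_k$ of $\dd s$ under $X_k$ obeys
$\nu_k(I)\le C|I|^{1/3}$ for intervals $I$, and so does the image $\nu$ under
$X$.

For a small dyadic interval $I$, let $A_I$ be the Dirichlet integral of
$H_{q,k}$ over a slight enlargement of the box $I\times[|I|/2,|I|]$. The
oscillation of $H_{q,k}$ on the box is at most $CA_I^{1/2}$, and
$\sum_IA_I\le C$. Hence, for small $\eta>0$,
\begin{align*}
\int_{-1}^1|H_{q,k}(X_k(s))-H_{q,k}(X_k(s)+\ii\eta)|\,\dd s
&\le C\sum_{|I|\le2\eta}\nu_k(I)A_I^{1/2}\\
&\le C\Bigl(\sum_{|I|\le2\eta}\nu_k(I)^2\Bigr)^{1/2}\le C\eta^{1/6}.
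\end{align*}
The same estimate for $1/f$ and $\nu$ shows that the vertical limit
$\varphi(s)=(1/f)(X(s)+\ii0)$ exists almost everywhere. Letting first
$k\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{eq:L1}
H_{q,k}\circ X_k\longrightarrow\varphi\quad\text{in }L^1(-1,1),\qquad q=1,2.
\end{equation}
By Beurling's theorem \cite[Chapter~9]{Pom}, a univalent function takes any
given boundary value, finite or infinite, only on a set of zero logarithmic
capacity. Since $\nu$ has finite logarithmic energy, $\varphi$ is not almost
everywhere constant.

\smallskip
\emph{Step 2: the two triangles.}
On the union of the rays from $J_k$, write
$1/g_{\lambda_{q,k}}=\Psi_{q,k}(Z_{q,k})$. The function $\Psi_{q,k}$ is
univalent and bounded by $8$. The point
$\gamma_{\theta_k+s\delta_k}(\tau r_*)$ has coordinate
\[
Z_{q,k}=\tau\Bigl(q\cos(s\delta_k)+\ii\,\frac{\sin(s\delta_k)}{\delta_k}\Bigr)
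\longrightarrow\tau(q+\ii s),
\]
and the Jacobian of this parametrization by $(\tau,s)$ is $q\tau$. Since
$r\to r_*$ uniformly on $J_k$, the functions $\Psi_{q,k}$ converge to a bounded
holomorphic function $\Psi_q$ on the triangle
\[
T_q=\{\tau(q+\ii s):0<\tau<1,\ -1<s<1\}.
\]
At the end of the ray with parameter $s$, the function $\Psi_{q,k}$ tends to
$H_{q,k}(X_k(s))$. Fix $\tau\in(\frac12,1)$ and integrate $|\Psi'_{q,k}|$ along
the rays from $\tau$ to their ends. The region swept out has area at most
$C(1-\tau)+\ordo(1)$, and the Dirichlet integral is at most $64\pi$.
Cauchy--Schwarz and \eqref{eq:L1} give, in the limit,
\[
\int_{-1}^1|\Psi_q(\tau(q+\ii s))-\varphi(s)|\,\dd s\le C(1-\tau)^{1/2}.
\]
By Fatou's theorem, $\Psi_q$ therefore has nontangential limit $\varphi(s)$ at
$q+\ii s$ for almost every $s$. In particular, $\Psi_1$ is not constant.

The triangle $T_1+1$ lies in $T_2$ and has the same base. The boundary
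uniqueness theorem for bounded holomorphic functions gives
$\Psi_1(Z)=\Psi_2(Z+1)$ on $T_1$. As $1$ is an interior point of $T_2$, the
function $\Psi_1$ extends holomorphically across the vertex $0$.

\smallskip
\emph{Step 3: the cone point.}
The real-linear map $\varpi\mapsto Z_{1,k}$ preserves orientation and commutes
with rotation by $\pi$. It thus defines a homeomorphism of the cone of angle
$(n+2)\pi$, and $\zeta=Z_{1,k}^{2/(n+2)}$ is a single-valued coordinate on the
flat $r_0$-neighborhood of $a$. Since $|Z_{1,k}|\ge|\varpi|/r_*$ for large $k$,
the range of $\zeta$ contains a fixed disk about $0$. On this disk,
$1/g_{\lambda_{1,k}}$ is a univalent function of $\zeta$, bounded by $8$.

A limit $\Xi$ of these functions satisfies $\Xi(Z^{2/(n+2)})=\Psi_1(Z)$ for
small $Z\in T_1$. It is not constant, so $\Xi'(0)\ne0$ by Hurwitz's theorem.
Therefore
\[
|\Psi_1(Z)-\Psi_1(0)|\ge c|Z|^{2/(n+2)}\qquad\text{for small }Z\in T_1.
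\]
Since $n\ge1$, this contradicts the holomorphic extension found in Step~2.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The family produced by Proposition~\ref{prop:blow} would be Lipschitz in
$\lambda$ for the norm of Proposition~\ref{prop:notuc}, which is impossible.
Hence $\Sigma^2(\kappa)/\kappa^2>1-\rH$ for every $\kappa\in(0,1)$. A convex
function on $(0,1)$ that everywhere exceeds its limit at $0$ is strictly
increasing. The limit at $1$ is given by \eqref{eq:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate \eqref{eq:main1} was proved in Section~2. The upper bound in
\eqref{eq:main2} follows from \eqref{eq:equal} and
Proposition~\ref{prop:upper}. The lower bound follows from
Theorem~\ref{thm:kappa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
In Lemma~\ref{lem:circle}, let first $t\to0$ and then $r\to1^-$. This gives
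$\limsup_{t\to0}4B(t)/|t|^2\le\Smax$. Let $B_\kappa$ be the spectrum of the
maps in $\mathcal S$ that extend to $\C$ with dilatation at most $\kappa$; these
maps are bounded. By \cite[Theorem~1.2]{Imak},
$4B_\kappa(t)/|t|^2\to\Sigma^2(\kappa)$ as $t\to0$. Since $B\ge B_\kappa$, the
matching lower bound follows from \eqref{eq:equal}.
\end{proof}

\subsection{Remaining questions}
The value of $\Smax$ remains unknown. Our upper bound is limited by the use of
the worst-case estimate for $v$ in \eqref{eq:pb}, and other weights may well do
better. A quantitative form of Proposition~\ref{prop:notuc} would be a first
step toward a numerical lower bound for $\Smax-(1-\rH)$.

\end{document}
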